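\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\title[Stein cylinders and their abstract automorphism groups]{Stein cylinders are determined by their abstract automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Vect}{{\rm Vect}}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
We study how much of a Stein manifold can be recovered from its group of holomorphic automorphisms, when this group is given without any topology. We show that, for every Stein manifold $Z$ of positive dimension, the abstract group $\Aut(Z\times\C)$ determines $Z\times\C$, up to complex conjugation, among the Stein manifolds of the same dimension. No symmetry of $Z$ is assumed. We then remove the restriction on the dimension in several cases. In particular, $Z\times\C^2$ is always determined among all Stein manifolds. The proofs rest on an automatic continuity theorem for the group of shears. When $Z$ contains no entire curve, we also find all abstract automorphisms of $\Aut(Z\times\C)$ and show that this group has a unique Polish group topology.
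\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automorphism groups of Stein manifolds}
All manifolds in this paper are connected and second countable. If $X$ is a complex manifold, its holomorphic automorphisms form a group $\Aut(X)$, which is Polish in the compact-open topology. We are interested in the problem of deciding when $X$ is determined by this group. As $X$ and its complex conjugate have the same automorphisms, the best one can hope for is to recover $X$ up to {\it equivalence}, by which we mean a biholomorphic or antibiholomorphic map.

It is classical that a Stein manifold can be recovered in this sense from its abstract ring of holomorphic functions (Bers \cite{bers}, Iss'sa \cite{isssa}), and many Stein manifolds can also be recovered from their semigroups of holomorphic self-maps (Andrist \cite{andrist}, Andrist--Zwonek \cite{az}). In both cases the points of the manifold are visible in the algebra, as maximal ideals or as constant maps. Nothing of this kind is available in $\Aut(X)$, which is often trivial. So one has to ask for which classes of manifolds the group is large enough.

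For $\Aut(X)$ viewed as a {\it topological} group, there is a well-known series of results. Among Stein manifolds of the same dimension, the topological group determines $\C^n$ (Isaev \cite{isaev}; Isaev and Kruzhilin \cite{ik} removed the Stein condition), $\C^k\times(\C^*)^l$ (Kodama--Shimizu \cite{ks}) and the product of a ball with $\C^k$ (Byun--Kodama--Shimizu \cite{bks}). Each of these theorems concerns a particular model $X$, and the proofs depend on the action of a compact group of rank $\dim X$ on it.

In algebraic geometry more is known. Following work of D\'eserti \cite{deserti} and Kraft \cite{kraft}, Cantat, Regeta and Xie \cite{crx} proved that affine space is determined among connected affine varieties by its {\it abstract} group of polynomial automorphisms. See Forstneri\v c--Kutzschebauch \cite{fk} for a comparison of the algebraic and the holomorphic results. In birational geometry, the abstract group of birational transformations detects whether a variety is ruled (Regeta--Urech--van Santen \cite{rus}).

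\subsection{Cylinders}
By a {\it Stein cylinder} we mean a manifold $Z\times\C$, where $Z$ is Stein and $\dim Z\geq1$. Our main result solves the problem, in its abstract form, for all of these.

\begin{thm}\label{main}
Let $X$ be a Stein cylinder and $Y$ a Stein manifold with $\dim Y\leq\dim X$. Then the following are equivalent:

(i) $\Aut(X)$ and $\Aut(Y)$ are isomorphic as abstract groups.

(ii) $Y$ is biholomorphic or antibiholomorphic to $X$.
\end{thm}

We stress that $Z$ is arbitrary and that $Y$ is not assumed to be a product. If, for example, $Z$ is a bounded domain of holomorphy without automorphisms, then $\Aut(Z\times\C)$ is metabelian and contains no compact torus of dimension two. So the methods mentioned above do not apply, even if the isomorphism is a homeomorphism. Since of any two cylinders one has dimension at most that of the other, we obtain:

\begin{cor}\label{cylinders}
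The abstract automorphism group is a complete invariant for the equivalence of Stein cylinders.
\end{cor}

\subsection{Manifolds of arbitrary dimension}
The hypothesis on the dimension is used at only one point of the proof, namely to show that certain real flows on $Y$ extend to complex time. There are other ways of obtaining this, and they lead to the following.

\begin{thm}\label{anydim}
Let $X=Z\times\C$ be a Stein cylinder and $Y$ a Stein manifold of any dimension such that $\Aut(X)$ and $\Aut(Y)$ are isomorphic as abstract groups. Then $X$ and $Y$ are equivalent in each of the following cases:

(i) Every plurisubharmonic function on $Y$ that is bounded above is constant (e.g., $Y$ is a smooth affine variety).

(ii) $Z=\Omega\times Z'$, where $\Omega$ is $\C$ or a bounded homogeneous domain of positive dimension, and $Z'$ is any Stein manifold, possibly a point.
\end{thm}

Thus for every Stein manifold $Z'$, the manifold $Z'\times\C^2$ is determined among all Stein manifolds by its abstract automorphism group.

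\subsection{Automatic continuity}
An abstract isomorphism of $\Aut(X)$ with $\Aut(Y)$ equips $\Aut(X)$ with a second Polish group topology. The first step is to compare it with the usual one on the {\it shears} $(z,w)\mapsto(z,w+f(z))$ and on the {\it overshears} $(z,w)\mapsto(z,u(z)w)$.

\begin{thm}\label{auto}
Let $X$ be a Stein cylinder and $\tau$ any Polish group topology on $\Aut(X)$. Then the group of shears and the group of overshears are $\tau$-closed, and on each of them $\tau$ is the compact-open topology.
\end{thm}

The closest earlier result is due to Caruvana and Kallman \cite{ck}, who showed that the ring of holomorphic functions on an open subset of $\C$ has only one Polish ring topology. In our situation the dimension is arbitrary, and conjugation only gives access to multiplication by units. Notice also that Theorem \ref{auto} is a transcendental phenomenon, since every discontinuous automorphism of the field $\C$ acts on the group of polynomial automorphisms of $\C^n$.

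The equivalence that we construct induces the given isomorphism on all automorphisms permuting the lines $\{z\}\times\C$. When there are no other automorphisms, we therefore get a complete rigidity theorem.

\begin{cor}\label{hyperbolic}
Let $X=Z\times\C$ be a Stein cylinder and suppose that every holomorphic map $\C\to Z$ is constant. Then:

(i) If $Y$ is Stein and $\dim Y\leq\dim X$, every abstract isomorphism $\Aut(X)\to\Aut(Y)$ is conjugation by an equivalence $X\to Y$.

(ii) $\Aut(X)$ has a unique Polish group topology.
\end{cor}

\subsection{Conventions}
We write $\OO(Y)$ and $\Vect(Y)$ for the Fr\'echet spaces of holomorphic functions and vector fields on $Y$, and $\OO^*(Y)$ for the Polish group of units of $\OO(Y)$. Holomorphic vector fields are identified with the real vector fields whose local flows are holomorphic. A field is {\it $\R$-complete} if its flow exists for all real times and {\it complete} if it exists for all complex times. Suppose $\C^*$ acts holomorphically on $Y$, and let $E$ be the generator of $t\mapsto e^t$. A function $P$ has {\it degree} $l$ if $P(\lambda\cdot y)=\lambda^lP(y)$. A field $\xi$ has {\it weight} $k$ if $\lambda_*\xi=\lambda^k\xi$, or equivalently $[E,\xi]=-k\xi$. In that case $\xi P$ has degree $l-k$ and $P\xi$ has weight $k-l$.

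We use freely Cartan's Theorems A and B, the existence of a proper embedding of a Stein manifold $Z$ in some $\C^N$, and the fact that every character of the $\C$-algebra $\OO(Z)$ is a point evaluation. We also use that a group isomorphism between Polish groups whose graph is closed is a homeomorphism (see Kechris \cite{kechris}, (9.10) and (14.12)).

\section{Shears and overshears}\label{algebra}

Fix from now on a Stein manifold $Z$ of dimension $d\geq1$, and let $X=Z\times\C$ and $G=\Aut(X)$. For $f\in\OO(Z)$, $u\in\OO^*(Z)$ and $\varphi\in\Aut(Z)$, put
$$
s_f(z,w)=(z,w+f(z)),\qquad m_u(z,w)=(z,u(z)w),\qquad\hat\varphi(z,w)=(\varphi(z),w).
$$
Let $A$ be the group of all $s_f$ and $M$ the group of all $m_u$. Let $N$ be the group of all automorphisms of the form
$$
\gamma(z,w)=(\varphi(z),u(z)w+b(z)),
$$
and let $C=M\rtimes\Aut(Z)$ be the subgroup of those with $b=0$. So $N=A\rtimes C$, and for $\gamma$ as above
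\begin{equation}\label{conj}
\gamma\inv s_f\gamma=s_{(f\circ\varphi)/u},\qquad\text{and, if }\gamma\in C,\qquad\gamma\inv m_v\gamma=m_{v\circ\varphi}.
\end{equation}
In this section we collect the properties of these subgroups that can be transported by an abstract isomorphism.

\begin{lem}\label{centralizers}
(i) If $f\neq0$ and $\gamma\in G$ commutes with $s_{tf}$ for all $t\in\C$, then $\gamma\in N$.

(ii) The centralizer of $\{m_\lambda:\lambda\in\C^*\}$ in $G$ is $C$.

(iii) Each of $A$ and $M$ is its own centralizer in $G$.

(iv) Every abelian normal subgroup of $C$ is contained in $M$.
\end{lem}

\begin{proof}
(i) Both $\gamma$ and $\gamma\inv$ preserve the field $f\partial_w$. So they preserve the direction of $\partial_w$ on a dense set, and hence everywhere. Thus $\gamma$ permutes the lines $\{z\}\times\C$, and it is affine on each of them.

(ii) If $\gamma=(\alpha,\beta)$ commutes with all $m_\lambda$, then $\alpha(z,\lambda w)=\alpha(z,w)$ and $\beta(z,\lambda w)=\lambda\beta(z,w)$. So $\gamma\in C$. The converse is clear.

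(iii) This follows from (i), (ii) and (\ref{conj}), as the units separate the points of $Z$.

(iv) Let $\gamma$ belong to an abelian normal subgroup of $C$ and let $\varphi$ be its image in $\Aut(Z)$. For every unit $v$, the commutator $\gamma\inv m_v\gamma m_v\inv=m_{(v\circ\varphi)/v}$ commutes with $\gamma$, whence
$$
v(\varphi^2(z))\,v(z)=v(\varphi(z))^2.
$$
If $\varphi(z)\neq z$, then also $\varphi(z)\neq\varphi^2(z)$, and this identity fails for $v=e^g$ with $g(\varphi(z))=1$ and $g(z)=g(\varphi^2(z))=0$. So $\varphi$ is the identity.
\end{proof}

The next computation will be used on both $X$ and $Y$.

\begin{lem}\label{commutation}
Suppose $\C^*$ acts holomorphically on a complex manifold, with generator $E$. Let $\xi$ be a field of weight $k\neq0$ and $h$ a function of degree $0$. If $\xi$ commutes with its images under the flow of $hE$, then $\xi h=0$.
\end{lem}

\begin{proof}
Differentiating the hypothesis gives $[\xi,[hE,\xi]]=0$. Now $[hE,\xi]=-kh\xi-(\xi h)E$, and so
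$$
0=[\xi,[hE,\xi]]=-2k(\xi h)\xi-(\xi^2h)E.
$$
Applying this field to $h$ and using $Eh=0$, we get $(\xi h)^2=0$.
\end{proof}

We can now recognize shears algebraically. This is a holomorphic version of the use of root subgroups in the algebraic theory (see Kraft \cite{kraft}).

\begin{lem}\label{root}
Let $k\neq0$ be an integer and $a\colon(\C,+)\to G$ a non-trivial abstract homomorphism such that
$$
m_\lambda a(t)m_\lambda\inv=a(\lambda^kt)\qquad(\lambda\in\C^*,\ t\in\C).
$$
Suppose that $a(\C)$ commutes with $m\,a(\C)\,m\inv$ for every $m\in M$. Then $k=1$, and there is $f\in\OO(Z)$ with $a(t)=s_{tf}$ for all $t$.
\end{lem}

\begin{proof}
Since $a(\lambda^k)=m_\lambda a(1)m_\lambda\inv$, the map $(t,x)\mapsto a(t)(x)$ is holomorphic for $t\neq0$, and then everywhere by the group law. So $a$ is the flow of a complete field $\xi\neq0$, which has weight $k$ for the action of the $m_\lambda$. For $g\in\OO(Z)$, the flow of $gw\partial_w$ lies in $M$, so $\xi g=0$ by Lemma \ref{commutation}. Hence $\xi$ is a multiple of $\partial_w$ and, having weight $k$, is of the form $f(z)w^{1-k}\partial_w$. A complete holomorphic field on $\C$ is affine, so $1-k\in\{0,1\}$. Thus $k=1$ and $\xi=f\partial_w$.
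\end{proof}

\section{Automatic continuity}\label{continuity}

The following proposition combines two standard tools of automatic continuity theory, the gliding hump and the abstract Mittag-Leffler theorem (see Arens \cite{arens} and Dales \cite{dales}). The latter says that if $P_0\leftarrow P_1\leftarrow P_2\leftarrow\cdots$ are continuous maps with dense range between non-empty complete metric spaces, then the inverse limit has dense projection to $P_0$.

\begin{prop}\label{ring}
Let $\tau$ be a Polish group topology on $(\OO(Z),+)$ such that multiplication by $e^g$ is $\tau$-continuous for every $g\in\OO(Z)$. Then $\tau$ is the compact-open topology.
\end{prop}

\begin{proof}
For $a\in Z$, let $I_a$ be the ideal of functions vanishing at $a$.
\medskip

{\bf Claim 1.} {\it $I_a$ is $\tau$-closed.}
\medskip

Embed $Z$ in some Euclidean space, with coordinates $z_j$, so that $a$ is the origin. List the functions $e^{z_j}-1$ and $e^{\sqrt2z_j}-1$ as $v_1,\dots,v_q$. Their only common zero is $a$, and their differentials span the cotangent space at $a$. So by Theorem B they generate $I_a$. In other words, $I_a$ is the range of the $\tau$-continuous map
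$$
L\colon\OO(Z)^q\to\OO(Z),\qquad L(f_1,\dots,f_q)=\sum_jv_jf_j.
$$
The $\tau$-closure of $I_a$ is a subgroup invariant under the non-zero scalars, i.e., a complex subspace. So if $I_a$ is not closed, it is dense. Assume this is so, let $P_k=(\OO(Z),\tau)^{q^k}$, and map $P_{k+1}$ to $P_k$ by applying $L$ to each block of $q$ coordinates. These maps have dense range, so the inverse limit has dense projection to $P_0$. But this projection is contained in $\bigcap_kI_a^k=\{0\}$, which is absurd.
\medskip

Call $a$ {\it good} if $f\mapsto f(a)$ is bounded on some $\tau$-neighborhood of $0$. This map is additive, so it is then $\tau$-continuous.
\medskip

{\bf Claim 2.} {\it The good points are dense in $Z$.}
\medskip

Otherwise there are distinct points $a_1,a_2,\dots$ in a compact set, none of which is good. Let $p_k$ be a finite product of functions of the form $e^g-1$ that vanishes at $a_1,\dots,a_{k-1}$ but not at $a_k$ (with $p_1=1$). Multiplication by $p_k$ is $\tau$-continuous. Fix a complete metric for $\tau$ and let $S_0=0$. As $a_k$ is not good, we can successively choose $f_k$ such that $S_k=S_{k-1}+p_kf_k$ is within distance $2^{-k}$ of $S_{k-1}$ and $|S_k(a_k)|>k$. Let $S\in\OO(Z)$ be the $\tau$-limit of the $S_k$. For $l\geq k$ we have $S_l-S_k\in I_{a_k}$, so $S(a_k)=S_k(a_k)$ by Claim 1. Thus $S$ is unbounded on a compact set, a contradiction.
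\medskip

Suppose finally that $f_n\to f$ in $\tau$ and $f_n\to f'$ uniformly on compact sets. Then $f$ and $f'$ agree at every good point, so $f=f'$. Hence the identity map between the two topologies has closed graph and is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
By Lemma \ref{centralizers} (iii), $A$ and $M$ are centralizers, so they are $\tau$-closed and hence Polish. Since $m_us_fm_u\inv=s_{uf}$, Proposition \ref{ring} applies to $A$. It follows that $m_u\mapsto m_us_1m_u\inv=s_u\mapsto u$ is a continuous isomorphism of $(M,\tau)$ with $\OO^*(Z)$, and so a homeomorphism.
\end{proof}

For the rest of the proof, fix a Stein manifold $Y$ of dimension $n$ and an abstract isomorphism $\Phi\colon G\to\Aut(Y)$. By Theorem \ref{auto}, $\Phi$ restricts to homeomorphisms of $A$ and $M$ with their images. Recall that a continuous action of a Lie group by holomorphic automorphisms is smooth (Bochner--Montgomery \cite{bm}). So we can define $\R$-complete fields $\sigma(f),\mu(f)\in\Vect(Y)$ by
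$$
\exp(t\sigma(f))=\Phi(s_{tf}),\qquad\exp(t\mu(f))=\Phi(m_{e^{tf}})\qquad(t\in\R,\ f\in\OO(Z)).
$$

\begin{prop}\label{fields}
(i) Each of $\sigma,\mu\colon\OO(Z)\to\Vect(Y)$ is an $\R$-linear topological embedding, whose range consists of pairwise commuting fields.

(ii) $[\mu(g),\sigma(f)]=-\sigma(gf)$.

(iii) $\Phi(\hat\varphi)_*\rho(f\circ\varphi)=\rho(f)$ for $\rho\in\{\sigma,\mu\}$ and $\varphi\in\Aut(Z)$.

(iv) An $\R$-complete field that is invariant under $\Phi(A)$ is in the range of $\sigma$, and one that is invariant under $\Phi(M)$ is in the range of $\mu$.
\end{prop}

\begin{proof}
Linearity and commutativity follow by considering the actions of finite-dimensional real subspaces of $\OO(Z)$. If $f_k\to f$ and $\sigma(f_k)\to\xi$, then the flows of $\sigma(f_k)$ converge to that of $\sigma(f)$ and, locally and for small times, to that of $\xi$. So $\xi=\sigma(f)$, and $\sigma$ is continuous by the closed graph theorem. The same applies to $\mu$. We now get (ii) by differentiating $\Phi(m_{e^{tg}})_*\sigma(f)=\sigma(e^{tg}f)$ at $t=0$.

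If $\sigma(f_k)\to0$, then $\Phi(s_{f_k})=\exp(\sigma(f_k))$ tends to the identity, so $f_k\to0$. If $\mu(f_k)\to0$, then $\sigma(f_k)=-[\mu(f_k),\sigma(1)]\to0$, so again $f_k\to0$. This proves (i), and (iii) is immediate from (\ref{conj}).

In (iv), the flow of the field lies in $\Phi(A)$, resp. $\Phi(M)$, by Lemma \ref{centralizers} (iii). It therefore comes from a continuous one-parameter subgroup of $\OO(Z)$, resp. $\OO^*(Z)$. These are of the form $t\mapsto tf$, resp. $t\mapsto e^{tf}$.
\end{proof}

\section{Commuting vector fields}\label{completeness}

So far nothing relates the complex structure of $\OO(Z)$ to that of $Y$. To use Proposition \ref{fields} (iv) for this purpose, we need to know that the fields $\sigma(f)$ and $\mu(f)$ are complete. Throughout this section $\rho$ denotes either $\sigma$ or $\mu$, and for $y\in Y$ we let
$$
R_y=\{\rho(f)(y):f\in\OO(Z)\},
$$
which is a real subspace of $T_yY$. The proof of the next lemma uses plurisubharmonicity in the same way as Forstneri\v c \cite{forstneric}.

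\begin{lem}\label{complete}
If $R_y$ is a complex subspace for all $y$ in some non-empty open set $W$, then every $\rho(f)$ is complete.
\end{lem}

\begin{proof}
Let $\xi=\rho(f)$ and $y\in W$, and find $\eta$ in the range of $\rho$ with $\eta(y)=i\xi(y)$. The field $\eta-i\xi$ commutes with $\eta$, so it vanishes on the whole real $\eta$-orbit of $y$. Hence $s+it\mapsto\exp(s\xi)\exp(t\eta)(y)$ is a holomorphic integral curve of $\xi$ defined on all of $\C$.

Now let $F\colon Y\to\C^N$ be a proper embedding. The local complex flow of $\xi$ is given by the series $\sum_k\zeta^k\,\xi^kF(y)/k!$. The functions
$$
u_k=\tfrac1k\log\norm{\xi^kF/k!}
$$
are plurisubharmonic (or identically $-\infty$), are locally uniformly bounded above by Cauchy's estimates, and tend to $-\infty$ at each point of $W$. On a coordinate ball, a sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ (H\"ormander \cite{hormander}, Theorem 3.2.12). As $Y$ is connected, it follows that $u_k\to-\infty$ on all of $Y$. So for each $y$ the series defines an entire curve in $\C^N$. By analytic continuation, this curve lies in $F(Y)$ and is an integral curve of $\xi$.
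\end{proof}

Let $r\geq1$ be the largest dimension of the complex span of $R_y$. Fix $f_1,\dots,f_r$ such that $\rho(f_1),\dots,\rho(f_r)$ are $\C$-linearly independent at some point, and let $Y'$ be the set where they are independent. This is the complement of a proper analytic subset, so it is open, dense and connected. On $Y'$ we can write
$$
\rho(f)=\sum_{j=1}^rc_j(f)\rho(f_j),
$$
where each $c_j\colon\OO(Z)\to\OO(Y')$ is continuous and $\R$-linear. Since the fields commute, each point of $Y'$ has coordinates $x_1,\dots,x_n$ in which $\rho(f_j)=\partial/\partial x_j$, and in these all the functions $c_j(f)$ depend only on $x_{r+1},\dots,x_n$. We call a polydisc in such coordinates a {\it box}.

\subsection{A bound on the dimension}
The following count is a variant of Kolmogorov's observation \cite{kolmogorov} that a space of holomorphic functions remembers the number of its variables.

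\begin{prop}\label{count}
$n\geq d+r$.
\end{prop}

\begin{proof}
Choose $z=(z_1,\dots,z_d)\in\OO(Z)^d$ and a compact set $K\subseteq Z$ such that $z(K)$ contains the closed unit polydisc. Fix a Hermitian metric on $Y$. As $\rho$ is a topological embedding, there are a compact set $L\subseteq Y$ and a constant $C_1$ such that
\begin{equation}\label{lower}
\norm f_K\leq C_1\norm{\rho(f)}_L\qquad(f\in\OO(Z)).
\end{equation}
We can assume that $L\subseteq Y'$. Indeed, any point of $Y$ is the center of coordinates $(x_1,x')$ in which a set of the form $\{|x_1|=\delta,\ |x'|\leq\delta'\}$ lies in $Y'$, and by the maximum principle the size of a holomorphic field near the point is controlled by its size on this set.

Take finitely many boxes $P_i$, each relatively compact in its coordinate chart in $Y'$, such that the concentric boxes $\frac12P_i$ cover $L$. By continuity there are a compact set $K'\subseteq Z$ and a constant $C_2$ with
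\begin{equation}\label{upper}
\norm{c_j(f)}_{P_i}\leq C_2\norm f_{K'}.
\end{equation}
For $D\geq1$, let $\Pi_D$ be the space of polynomials in $z_1,\dots,z_d$ of degree at most $D$ in each variable. It has real dimension $2(D+1)^d$. The coefficients of any $f\in\Pi_D$ are bounded by $\norm f_K$, so there is a constant $C_3$, independent of $D$, such that
\begin{equation}\label{growth}
\norm f_{K'}\leq C_3^D\norm f_K\qquad(f\in\Pi_D).
\end{equation}
Fix an integer $q\geq1$ with $2^q>C_3$. To require that every $c_j(f)$ vanish to order $qD$ at the center of every $P_i$ is to impose $O(D^{n-r})$ real linear conditions on $f$. If $n-r<d$, then for all large $D$ some non-zero $f\in\Pi_D$ satisfies them. By the Schwarz lemma, $\norm{c_j(f)}_{\frac12P_i}\leq2^{-qD}\norm{c_j(f)}_{P_i}$. Together with (\ref{lower}), (\ref{upper}) and (\ref{growth}), this gives
$$
0<\norm f_K\leq C_4\,(C_3/2^q)^D\norm f_K,
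$$
with $C_4$ independent of $D$. For large $D$ this is impossible.
\end{proof}

\begin{cor}\label{lowdim}
If $\dim Y\leq\dim X$, then every $\rho(f)$ is complete.
\end{cor}

\begin{proof}
We have $n\leq d+1$, so $r=1$. As $\rho$ is injective and $\OO(Z)$ is infinite-dimensional, some $c_1(f)$ is not constant. It therefore takes non-real values on a non-empty open set, and there $R_y$ is the complex line through $\rho(f_1)(y)$. Now apply Lemma \ref{complete}.
\end{proof}

\subsection{Invariant functionals}
Without a bound on $n$, we use the automorphisms of $Z$ instead.

\begin{defi}
We say that $Z$ has {\em property (F)} if $\OO(Z)$ has no proper closed complex subspace of finite codimension that is invariant under $\Aut(Z)$.
\end{defi}

\begin{prop}\label{functionals}
If $Z$ has property {\rm(F)}, then every $\rho(f)$ is complete.
\end{prop}

\begin{proof}
Assume not. Then, by Lemma \ref{complete}, $R_y$ fails to be complex for a dense set of $y\in Y'$. Let $V$ be the complex vector space of continuous $\R$-linear maps $\OO(Z)\to\C$. For $y\in Y'$, let $U(y)\subseteq V$ be the space of functionals $f\mapsto\omega(\rho(f)(y))$, where $\omega$ is a $\C$-linear form on $T_yY$. The $r$ functionals $f\mapsto c_j(f)(y)$ form a basis of $U(y)$.

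If $R_y$ is not complex, it is a proper real subspace of its complex span, so some non-zero $\C$-linear form on this span is real on $R_y$. Thus $U(y)\cap\overline{U(y)}\neq0$, where the bar denotes complex conjugation. Now the condition $U(y)\cap\overline{U(y')}\neq0$ says that, for all $g_1,\dots,g_{2r}\in\OO(Z)$, the $2r\times2r$ matrix with entries $c_j(g_l)(y)$ and $\overline{c_j(g_l)(y')}$ has determinant zero. These determinants are holomorphic in $y$ and antiholomorphic in $y'$, and they vanish on the diagonal. So they vanish on $Y'\times Y'$. Fixing $y'$, we obtain a finite-dimensional subspace of $V$ that meets every $U(y)$ non-trivially.

For a finite-dimensional subspace $H\subseteq V$, let
$$
\delta(H)=\min_{y\in Y'}\dim(U(y)\cap H).
$$
As the dimension of $U(y)+H$ is determined by the vanishing of holomorphic minors, this minimum is attained on a dense open set. Let $\delta$ be the largest value of $\delta(H)$, so that $1\leq\delta\leq r$. If $\delta(H_1)=\delta(H_2)=\delta$, then also $\delta(H_1+H_2)=\delta$, and so for $y$ in a dense open set
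$$
U(y)\cap H_1=U(y)\cap(H_1+H_2)=U(y)\cap H_2.
$$
Hence $\delta(H_1\cap H_2)=\delta$. It follows that there is a smallest $H$ with $\delta(H)=\delta$, and $H\neq0$.

For $\varphi\in\Aut(Z)$, define $T_\varphi$ on $V$ by $(T_\varphi\ell)(f)=\ell(f\circ\varphi)$. By Proposition \ref{fields} (iii), we have $U(\Phi(\hat\varphi)(y))=T_\varphi U(y)$ whenever both points are in $Y'$. So $\delta(T_\varphi H)=\delta$, and hence $T_\varphi H=H$. Finally, $V$ is the direct sum of the spaces of $\C$-linear and of antilinear functionals, both of which are invariant. Projecting $H$ to one of them, and conjugating if necessary, we get a non-zero finite-dimensional invariant space of continuous $\C$-linear functionals. Their common kernel contradicts property (F).
\end{proof}

\begin{lem}\label{examples}
If $Z=\Omega\times Z'$ is as in Theorem \ref{anydim} (ii), then $Z$ has property {\rm(F)}.
\end{lem}

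\begin{proof}
Every bounded homogeneous domain is biholomorphic to a Siegel domain of the first or second kind \cite{vgp}. So we can assume that $\Omega\subseteq\C^m$ is a convex domain invariant under the real translations of the first coordinate. Let $\partial$ be the derivative in this coordinate. A closed invariant subspace $W\subseteq\OO(Z)$ is invariant under $\partial$. If it has finite codimension, then $P(\partial)\OO(Z)\subseteq W$ for some non-zero polynomial $P$. But $P(\partial)$ maps the space of polynomials on $\C^m$ with coefficients in $\OO(Z')$ onto itself, and this space is dense in $\OO(Z)$ as $\Omega$ is convex. So $W=\OO(Z)$.
\end{proof}

\section{Reconstruction of the cylinder}\label{reconstruction}

We can now state the result from which Theorems \ref{main} and \ref{anydim} will follow.

\begin{thm}\label{reconstruct}
Suppose that all the fields $\sigma(f)$ and $\mu(f)$ are complete. Then there is an equivalence $\Psi\colon X\to Y$ such that $\Phi(\gamma)=\Psi\gamma\Psi\inv$ for all $\gamma\in N$.
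\end{thm}

We assume this hypothesis in the next five lemmas.

\begin{lem}\label{linear}
After replacing $Y$ by its complex conjugate if necessary, $\sigma$ is $\C$-linear and $\mu(i)=i\mu(1)$.
\end{lem}

\begin{proof}
The field $i\sigma(f)$ is $\R$-complete and invariant under $\Phi(A)$. So by Proposition \ref{fields} (iv) it equals $\sigma(Jf)$ for a unique $Jf\in\OO(Z)$. Clearly $J^2=-1$, and $J(gf)=gJ(f)$ by Proposition \ref{fields} (ii). Thus $J$ is multiplication by the function $J(1)$, whose square is $-1$. So $J(1)=\pm i$, and we choose the complex structure on $Y$ so that the sign is $+$. In the same way $i\mu(1)=\mu(g)$ for some $g$. Taking the bracket with $\sigma(1)$, we get $\sigma(g)=i\sigma(1)=\sigma(i)$, so $g=i$.
\end{proof}

It follows that $\lambda\cdot y=\Phi(m_\lambda)(y)$ defines a faithful holomorphic action of $\C^*$ on $Y$, with generator $E=\mu(1)$. Each $\sigma(f)$ has weight $1$, and $\exp(t\sigma(f))=\Phi(s_{tf})$ for all complex $t$. Let $\OO_l$ be the space of holomorphic functions on $Y$ of degree $l$. By Laurent expansion, the sum of the $\OO_l$ is dense in $\OO(Y)$.

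\begin{lem}\label{invariants}
The fields $\sigma(f)$ and $\mu(f)$ annihilate $\OO_0$.
\end{lem}

\begin{proof}
For $h\in\OO_0$, the time one map of $hE$ is $e_h(y)=e^{h(y)}\cdot y$. These maps form an abelian group that commutes with the action of $\C^*$. If $\gamma\in\Aut(Y)$ commutes with this action, then $\gamma e_h\gamma\inv=e_{h\circ\gamma\inv}$. So by Lemma \ref{centralizers} (ii) and (iv), every $e_h$ lies in $\Phi(M)$. Therefore the flow of $hE$ normalizes the abelian group $\Phi(A)$, and Lemma \ref{commutation} gives $\sigma(f)h=0$. Also, as $M$ is abelian, $0=[\mu(f),hE]=(\mu(f)h)E$.
\end{proof}

\begin{lem}\label{sign}
All non-zero $l$ with $\OO_l\neq0$ have the same sign.
\end{lem}

\begin{proof}
Suppose that $p\in\OO_a$ and $q\in\OO_{-b}$ are non-zero, where $a,b>0$. Let $\xi=\sigma(1)$. On the connected open set $\{pq\neq0\}$, put
$$
c=\frac{\xi p}{ap},\qquad\xi'=\xi-cE.
$$
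Then $c$ has degree $-1$, and $\xi'$ annihilates $p$ and $\OO_0$. As $p^bq^a\in\OO_0$, it annihilates $q$. If $P\in\OO_l$, then $P^bq^l\in\OO_0$ when $l\geq0$, and $P^ap^{-l}\in\OO_0$ when $l<0$. So $\xi'P=0$ in either case. Thus $\xi'$ annihilates $\OO(Y)$, and $\xi=cE$.

Since $\xi\neq0$, there is $y\in\{pq\neq0\}$ with $c_0=c(y)\neq0$. We have $\xi c=-c^2$ and $\xi q=-bcq$. Solving these equations along the orbit of $y$, we find that for small $t$
$$
q(\exp(t\xi)(y))=q(y)(1+c_0t)^{-b}.
$$
The left side is an entire function of $t$, while the right side has a pole.
\end{proof}

Let $\epsilon=\pm1$ be this sign. If $F$ is a proper embedding of $Y$ in some $\C^N$, then $F(\lambda^\epsilon\cdot y)$ contains no negative powers of $\lambda$. So
$$
\pi(y)=\lim_{\lambda\to0}\lambda^\epsilon\cdot y
$$
exists and defines a holomorphic retraction of $Y$ onto the set $Y_0$ of fixed points of $\C^*$. Hence $Y_0$ is a connected closed submanifold of $Y$, and in particular it is Stein. For $p\in Y_0$, the space $T_pY$ is the sum of the weight spaces $T_{p,k}$ on which $\lambda$ acts as $\lambda^k$. Their dimensions do not depend on $p$, and $T_{p,0}=T_pY_0$. We can choose coordinates at $p$ consisting of global functions $x_i\in\OO_{l_i}$, and then the $l_i$ are the weights occurring in $T_pY$. So all the non-zero weights have sign $\epsilon$. Notice also that every $v\in T_{p,k}$ is the value of a field of weight $k$. To see this, extend $v$ to a field $\eta$ by Theorem A and average $\lambda^{-k}\lambda_*\eta$ over the unit circle.

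\begin{lem}\label{weights}
The only non-zero weight in $T_pY$ is $1$, and the fields of weight $1$ on $Y$ are exactly the $\sigma(f)$.
\end{lem}

\begin{proof}
Let $k$ be the weight of largest absolute value. As the action is not trivial, $k\neq0$. If $\eta$ is a field of weight $2k$, then $\eta x_i\in\OO_{l_i-2k}=0$ for all $i$, and so $\eta=0$. Thus any two fields of weight $k$ commute.

Let $\xi\neq0$ have weight $k$. We check that it is complete. Given $y$, there is $\delta>0$ such that the flow of $\xi$ is defined for $|t|<\delta$ on a neighborhood of $\pi(y)$. When $\lambda^\epsilon$ is small, $\lambda\cdot y$ is in this neighborhood, and
$$
t\mapsto\lambda\inv\cdot\exp(\lambda^kt\xi)(\lambda\cdot y)
$$
is an integral curve of $\xi$ through $y$, defined for $|t|<\delta|\lambda|^{-k}$. This bound tends to infinity as $\lambda^\epsilon\to0$.

Put $a(t)=\Phi\inv(\exp(t\xi))$. Then $m_\lambda a(t)m_\lambda\inv=a(\lambda^kt)$. Moreover, $\Phi(M)$ commutes with the action of $\C^*$, so it preserves the space of fields of weight $k$. As these commute, Lemma \ref{root} applies and shows that $k=1$ and $\xi=\sigma(f)$ for some $f$.
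\end{proof}

\begin{lem}\label{codimension}
$Y_0$ has codimension one in $Y$.
\end{lem}

\begin{proof}
Suppose that $\dim T_{p,1}\geq2$, and let $x$ be one of the coordinates at $p$ of degree $1$. Choose fields $\xi_1,\xi_2$ of weight $1$ with $(\xi_1x)(p)=1$, $(\xi_2x)(p)=0$ and $\xi_2(p)\neq0$. The functions $\xi_ix$ have degree $0$, so
$$
\eta=(\xi_1x)\xi_2-(\xi_2x)\xi_1
$$
has weight $1$. Moreover, $\eta(p)\neq0$ and $\eta x=0$. By Lemma \ref{weights}, $\eta=\sigma(f)$ for some $f\neq0$.

The field $x^2\eta$ is complete, and its flow $\gamma_t$ commutes with the complex flow of $\eta$. By Lemma \ref{centralizers} (i), $\gamma_t\in\Phi(N)$. So by (\ref{conj}), $\gamma_t$ preserves the range of $\sigma$, and $(\gamma_t)_*\xi_1$ has weight $1$ for all $t$. Differentiating, we see that $[x^2\eta,\xi_1]$ has weight $1$. But
$$
[x^2\eta,\xi_1]=-2x(\xi_1x)\eta
$$
is a non-zero field of weight $0$.
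\end{proof}

\begin{proof}[Proof of Theorem \ref{reconstruct}]
The flow of $\mu(g)$ commutes with the action of $\C^*$, so $\mu(g)$ is tangent to $Y_0$. By Lemma \ref{invariants}, it annihilates $h\circ\pi$ for every $h\in\OO(Y_0)$. So $\mu(g)$ vanishes on $Y_0$.

Let $p\in Y_0$. By Lemmas \ref{weights} and \ref{codimension}, $f\mapsto\sigma(f)(p)$ is a $\C$-linear map of $\OO(Z)$ onto the line $T_{p,1}$. The bracket of two fields vanishing at $p$ vanishes at $p$, so by Proposition \ref{fields} (ii) the kernel of this map is an ideal. It is therefore the ideal of a point $\psi(p)\in Z$. Thus $\sigma(1)(p)\neq0$ and
\begin{equation}\label{psi}
\sigma(f)(p)=f(\psi(p))\,\sigma(1)(p).
\end{equation}
In particular, $f\circ\psi$ is holomorphic for every $f\in\OO(Z)$, so $\psi\colon Y_0\to Z$ is holomorphic.

Consider now the holomorphic map
$$
\Theta\colon Y_0\times\C\to Y,\qquad\Theta(p,w)=\exp(w\sigma(1))(p).
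$$
It satisfies $\Theta(p,\lambda w)=\lambda\cdot\Theta(p,w)$, whence $\pi(\Theta(p,w))=p$. It is also a local biholomorphism at each point of $Y_0\times\{0\}$. So its range is invariant under $\C^*$ and contains a neighborhood of $Y_0$, and hence is all of $Y$. If $\Theta(p,w)=\Theta(p',w')$, then $p=p'$ by applying $\pi$, and then $w=w'$ by applying a small $\lambda$. So $\Theta$ is biholomorphic, and we use it to identify $Y$ with $Y_0\times\C$.

The fields of weight $1$ are now the fields $h\partial_w$ with $h\in\OO(Y_0)$, and (\ref{psi}) says that $\sigma(f)=(f\circ\psi)\partial_w$. Since $\sigma$ is injective, Lemma \ref{weights} shows that $f\mapsto f\circ\psi$ is an isomorphism of the algebra $\OO(Z)$ with $\OO(Y_0)$. As both manifolds are Stein, $\psi$ is biholomorphic. Put $\Psi(z,w)=\Theta(\psi\inv(z),w)$.

By construction, the automorphism $\Phi'(\gamma)=\Psi\inv\Phi(\gamma)\Psi$ of $G$ fixes every $s_f$ and every $m_\lambda$, $\lambda\in\C^*$. Let $\gamma\in C$. Since $\gamma$ normalizes $A$ and commutes with the $m_\lambda$, the element $\gamma\inv\Phi'(\gamma)$ commutes with both. By Lemma \ref{centralizers} it lies in $A\cap C$, which is trivial. So $\Phi'$ is the identity on $N=A\rtimes C$.
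\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{anydim}]
An equivalence clearly induces an isomorphism of the automorphism groups. For the converse, it is enough to verify the hypothesis of Theorem \ref{reconstruct}. For Theorem \ref{main} this is Corollary \ref{lowdim}, and for Theorem \ref{anydim} (ii) it follows from Proposition \ref{functionals} and Lemma \ref{examples}. For Theorem \ref{anydim} (i) we use the theorem of Forstneri\v c \cite{forstneric} that, on a Stein manifold without non-constant negative plurisubharmonic functions, every $\R$-complete holomorphic vector field is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyperbolic}]
Every automorphism of $X$ maps each line $\{z\}\times\C$ into such a line, so $G=N$. Thus (i) follows from Corollary \ref{lowdim} and Theorem \ref{reconstruct}.

For (ii), let $\tau$ be a Polish group topology on $G$ and write $\gamma\in G$ as $(\varphi(z),u(z)w+b(z))$. By Theorem \ref{auto} and (\ref{conj}), the map $\gamma\mapsto(f\circ\varphi)/u$ is $\tau$-continuous for each $f$. Taking $f=1$, and then the coordinates of an embedding of $Z$, we see that $u$ and $\varphi$ depend $\tau$-continuously on $\gamma$. So does $b$, because
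$$
m_{-1}\gamma\inv m_{-1}\gamma=s_{2b/u}.
$$
Hence the identity from $\tau$ to the compact-open topology is continuous, and so a homeomorphism.
\end{proof}

\section{Concluding remarks}

\subsection{The hypotheses}
Theorem \ref{main} fails if $Y$ is not required to be Stein. Let $Z\subseteq\C^2$ be a bounded convex domain with no non-trivial automorphism, and let $Z^\circ$ be $Z$ with one point removed. By Hartogs' theorem, the functions, units and automorphisms of $Z^\circ$ extend to functions, units and automorphisms of $Z$. So $Z\times\C$ and $Z^\circ\times\C$ have the same automorphism group $\OO(Z)\rtimes\OO^*(Z)$, while only the first is Stein.

The factor $\C$ cannot be replaced by $\C^*$. For $Z$ as above, $\Aut(Z\times\C^*)=\OO^*(Z)\rtimes\Z/2$, with $\Z/2$ acting by inversion. As an abstract group, $\OO^*(Z)=\OO(Z)/2\pi i\Z$ is the direct sum of $\Q/\Z$ and a rational vector space of dimension $2^{\aleph_0}$. So $\Aut(Z\times\C^*)$ does not depend on $Z$. But there are many inequivalent domains $Z$ of this kind (Burns--Shnider--Wells \cite{bsw}), and they give inequivalent products.

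\subsection{Some questions}
\begin{enumerate}
\item[(1)] Does Theorem \ref{main} hold for every $Z$ with no restriction on the dimension of $Y$? By Theorem \ref{reconstruct}, in a counterexample one of the fields $\sigma(f)$, $\mu(f)$ would have to be incomplete in complex time.

\item[(2)] Does Corollary \ref{hyperbolic} hold for every Stein cylinder? Our argument identifies the manifold, but controls the isomorphism only on $N$. In particular, it does not show that every abstract automorphism of $\Aut(\C^n)$ is continuous.

\item[(3)] Is the total space of every holomorphic vector bundle of positive rank over a Stein manifold determined, among Stein manifolds of the same dimension, by its abstract automorphism group?
\end{enumerate}

\end{document}
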